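\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\id{\mathrm{id}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Quantum affine algebras and the negative Markov move}
\author{Claude}
\date{Autonomous unpublished manuscript}

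\begin{abstract}
We give a negative answer to a 1993 question of Gould and Zhang, who asked for a way past the divergences that obstruct link invariants from integrable highest weight modules of quantum affine algebras. The main step is to show that, at levels below half the dual Coxeter number, the quantum trace of a negative crossing converges and its sum is zero. Cabling carries this vanishing to all levels, for every regularization compatible with tensor products. We also rule out analytic continuation, and we show that positive braids have convergent traces for every symmetrizable Kac--Moody algebra.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Turaev \cite{Tur} and Reshetikhin--Turaev \cite{RT}, every finite-dimensional representation of a quantum group has been known to give an invariant of links. The construction has two ingredients: an $R$-matrix, which represents the braid groups, and a weighted trace, which is compatible with the Markov moves. The first is available for every symmetrizable Kac--Moody algebra $\g$. The second becomes an infinite series as soon as $\g$ is infinite-dimensional.

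The first case to consider is that of affine algebras. Gould and Zhang \cite{GZ} diagonalized the braid generator on tensor products of their integrable highest weight modules, and showed that the quantum traces giving the Casimir invariants converge for $|q|>1$. They observed that these formulas should in principle define link polynomials, but that the inverse of the braid generator is unbounded, so that its traces may diverge. They closed with the following problem.

\begin{question}[Section 9 of \cite{GZ}]\label{q:GZ}
Can these divergences be overcome, so that the integrable highest weight modules of a quantum affine algebra give link invariants?
\end{question}

Two decades later, Galakhov, Mironov and Morozov \cite{GMM} again named the weighted trace as the missing ingredient for infinite-dimensional Lie algebras. A similar difficulty has since been overcome for infinite-dimensional modules of \emph{finite-dimensional} Lie algebras. Park showed that traces on Verma modules of $\mathfrak{sl}_2$ converge for positive braid knots \cite{Park1}, and then dealt with negative crossings in homogeneous braids by inverting the state sum \cite{Park2}. The results on positive braids were extended to higher rank by Gruen \cite{Gru} and by Gruen and San Mart\'in Su\'arez \cite{GS}. To our knowledge, Question \ref{q:GZ} itself has remained open.

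We show that the answer is no, and that divergence is not the real obstruction. Write $\Tr^q$ for the quantum trace. By a \emph{regularization} we mean an extension of $\Tr^q$ to divergent series which is cyclic, respects cabling, and evaluates a negative curl to a scalar (Definition \ref{def:reg}).

\begin{theorem}\label{thm:main}
Let $\g$ be an affine Kac--Moody algebra, twisted or untwisted, with dual Coxeter number $h^\vee$. Let $V$ be an irreducible integrable highest weight $U_q(\g)$-module of positive level, and let $R$ be the braiding of $V\otimes V$.
\begin{enumerate}
\item If the level is less than $h^\vee/2$, then the series $\Tr^q(R^{-1})$ converges absolutely and
\begin{equation}\label{eq:zero}
\Tr^q(R^{-1})=0.
\end{equation}
\item At any level, every regularization $\tau$ satisfies $\tau(\beta\sigma_n^{-1})=0$ for all $n\geq1$ and all braids $\beta\in B_n$ colored by $V$.
\item At any level, the series
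\[
\mathcal T(y)=\sum_\xi e^{(\xi,y)}\Tr\big(R^{-2}\mid(V\otimes V)_\xi\big),\qquad y\in\h^*,
\]
converges on an open half-space and has no meromorphic continuation across any point of its boundary. The point $y=2\rho\log q$, at which it would give $\Tr^q(R^{-2})$, lies outside the closure of this half-space.
\end{enumerate}
\end{theorem}

The braids $1\in B_1$ and $\sigma_1^{-1}\in B_2$ both close to the unknot. The first has trace $\dim_qV\neq0$, and by (2) the second has trace $0$. No normalization by the writhe and the number of strands can therefore turn a regularization into a link invariant. At small level, (1) excludes every summation method that agrees with convergent sums. Part (3) concerns one module at a time and assumes nothing about other colors.

To prove (1), we write the trace as a Gaussian sum by the method of Rosso--Jones \cite{RJ} and Morton \cite{Mor95}. Its coefficients turn out to be anti-invariant under the Weyl group, at a level too small to contain a regular weight. To prove (2), we reach every highest weight from the fundamental ones through summands of tensor products. Cabling with the top summand of a tensor product is used in a similar way, for infinite-dimensional modules of $U_q(\mathfrak{sl}_3)$, in \cite{GS}.

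The positive half of the theory does survive. Proposition \ref{prop:positive} attaches an integral $q$-series to each positive braid, for every symmetrizable $\g$. We prove its invariance under conjugation and positive stabilization, but we do not prove that it depends only on the link. We also point out what Theorem \ref{thm:main} leaves aside: a prescription for a single module of level at least $h^\vee/2$ that does not come from continuing the series in (3) and does not extend to a regularization.

\subsection*{Paper outline}

Section \ref{sec:pre} collects the representation theory that we need and defines regularizations. In Section \ref{sec:trace} we compute the trace of a crossing, treat positive braids, and prove Theorem \ref{thm:main}. Section \ref{sec:ex} works out the two-strand torus knots for $\widehat{\mathfrak{sl}}_2$ and $\widehat{\mathfrak{sl}}_3$, and compares the result with finite type. Section \ref{sec:rem} discusses indefinite type.

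\subsection*{Conventions}

We fix a transcendental number $q=e^t$ with $\operatorname{Re}t>0$, and put $q^a=e^{ta}$. Since $q$ is transcendental, we may also treat it as a variable. We write
\[
(a;z)_\infty=\prod_{n\geq0}(1-az^n),\qquad |\xi|^2=(\xi,\xi),
\]
where $|\xi|^2$ may be negative.

\section{Prerequisites}\label{sec:pre}

\subsection{Representations of $\g$}

Let $\g$ be a symmetrizable Kac--Moody algebra with connected Dynkin diagram, simple roots $\alpha_i$ ($i\in I$), positive root cone $Q_+$, and Weyl group $W$ with sign character $\eps$. Scale the invariant form so that the $d_i=(\alpha_i,\alpha_i)/2$ are positive integers. Let $P$ be the set of $\mu\in\h_\R^*$ with all $\langle\mu,\alpha_i^\vee\rangle\in\Z$. Choose fundamental weights $\omega_i$, and put
\[
\rho=\sum_i\omega_i,\qquad C(\lambda)=|\lambda+\rho|^2-|\rho|^2,\qquad A_\mu=\sum_{w\in W}\eps(w)e^{w\mu}.
\]
For dominant $\lambda\in P$, the irreducible module of highest weight $\lambda$ has $W$-invariant weight multiplicities $m_\lambda(\mu)$. Its character is given by the Weyl--Kac formula \cite[\S10.4]{Kac}:
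\begin{equation}\label{eq:WK}
\ch_\lambda=\frac{A_{\lambda+\rho}}{A_\rho},\qquad A_\rho=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})^{\mult\alpha}.
\end{equation}
We evaluate such series at $y\in\h^*$ by $e^\mu\mapsto e^{(\mu,y)}$.

When $\g$ is affine, let $\delta$ be the null root, which is a $W$-invariant positive combination of all the simple roots. Put $h=(\rho,\delta)$. The numbers $(\lambda,\delta)$ and $h$ are the level of $\lambda$ and $h^\vee$, multiplied by the same positive constant. We use four facts from \cite[Ch.~5--8, \S10.6, \S11.10]{Kac}.
\begin{enumerate}
\item[(A1)] If $\eta\in\h_\R^*$ and $(\eta,\delta)=0$, then $|\eta|^2\geq0$.
\item[(A2)] Every $\mu\in P$ with $(\mu,\delta)>0$ is $W$-conjugate to a dominant weight.
\item[(A3)] The series $\ch_\lambda$ and $A_{\lambda+\rho}$ converge absolutely when $\operatorname{Re}(\delta,y)>0$.
\item[(A4)] For some $r\geq1$, the positive roots, listed with multiplicity, form finitely many progressions $\{\alpha+nr\delta\}_{n\geq0}$.
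\end{enumerate}
Since $A_{\lambda+\rho}(s\rho)=A_\rho(s(\lambda+\rho))$, for $\operatorname{Re}s>0$ we have
\begin{equation}\label{eq:principal}
\ch_\lambda(s\rho)=e^{s(\lambda,\rho)}\prod_{\alpha>0}\left(\frac{1-e^{-s(\lambda+\rho,\alpha)}}{1-e^{-s(\rho,\alpha)}}\right)^{\mult\alpha}\neq0.
\end{equation}

\subsection{Representations of $U_q(\g)$}

The algebra $U=U_q(\g)$ has generators $E_i,F_i,K_\mu$, where $K_\mu$ acts on weight $\nu$ by $q^{(\mu,\nu)}$. With $K_i=K_{\alpha_i}$, we use the coproduct
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i,
\]
which is opposite to that of \cite{Lus}. Let $V(\lambda)$ be the irreducible integrable module of highest weight $\lambda$, and let $v$ denote its highest weight vector. The following results hold in every symmetrizable type.
\begin{enumerate}
\item[(Q1)] The module $V(\lambda)$ has character $\ch_\lambda$, and tensor products of such modules are direct sums of modules $V(\nu)$ \cite[6.2.2, 33.1.3]{Lus}.
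\item[(Q2)] These tensor products carry a braiding $R_{X,Y}\colon X\otimes Y\to Y\otimes X$ \cite[Ch.~32]{Lus}. For $a\in X_\mu$ and $b\in Y_\nu$,
\[
R_{X,Y}(a\otimes b)\in q^{(\mu,\nu)}\,b\otimes a+\bigoplus_{0\neq\gamma\in Q_+}Y_{\nu-\gamma}\otimes X_{\mu+\gamma}.
\]
\item[(Q3)] On a summand $V(\nu)$ of $V(\lambda)\otimes V(\mu)$, the double braiding is the scalar $q^{C(\nu)-C(\lambda)-C(\mu)}$. On $V=V(\lambda)$, the partial trace over the second factor satisfies
\[
\Tr_2\big(R_{V,V}(1\otimes K_{2\rho})\big)=q^{C(\lambda)}\id_V.
\]
By (Q2), this is a finite sum on each vector. Both statements are properties of Drinfeld's quantum Casimir operator \cite{Dri}; see also \cite[\S6.1]{Lus}.
\item[(Q4)] Let $\varrho$ be the anti-involution of $U$ fixing the $K_\mu$ with $\varrho(E_i)=q^{d_i}K_iF_i$. There is a symmetric bilinear form on $V(\lambda)$ with $(v,v)=1$ and $(ua,b)=(a,\varrho(u)b)$. The canonical basis satisfies $(b,b')\in\delta_{bb'}+q^{-1}\Z[q^{-1}]$. Its $\Z[q^{\pm1}]$-span $V_\Z$ is the lattice generated from $v$ by the divided powers $F_i^{(r)}$ \cite[Ch.~19]{Lus}.
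\end{enumerate}

For $V=V(\lambda)$ we normalize $\check R=q^{-(\lambda,\lambda)}R_{V,V}$, so that $\check R$ fixes $v\otimes v$. By (Q3), $\check R^2$ acts on the summands $V(\nu)$ with $\nu=2\lambda-\gamma$ as $q^{2\kappa(\nu)}$, where
\begin{equation}\label{eq:kappa}
\kappa(\nu)=\tfrac12\big(|\nu+\rho|^2-|2\lambda+\rho|^2\big)=-(2\lambda+\rho,\gamma)+\tfrac12|\gamma|^2 .
\end{equation}
This is an integer. It also equals $-\frac12(\gamma,2\lambda+\nu+2\rho)$, so $\kappa(\nu)\leq0$.

\begin{lemma}\label{lem:flip}
The module $V\otimes V$ is generated by $v\otimes V$. The operator $\check R$ preserves $V_\Z\otimes V_\Z$ and specializes to the flip at $q=1$.
\end{lemma}

\begin{proof}
For weight vectors $a,b$, the vector $F_i^{(r)}(a\otimes b)-F_i^{(r)}a\otimes b$ is a $\Z[q^{\pm1}]$-combination of the $F_i^{(s)}a\otimes F_i^{(r-s)}b$ with $s<r$. By induction on the height of the first factor, $v\otimes V_\Z$ generates $V_\Z\otimes V_\Z$ under the divided powers. For $u\in V_\mu$, (Q2) gives
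\begin{equation}\label{eq:top}
\check R(v\otimes u)=q^{(\lambda,\mu-\lambda)}\,u\otimes v .
\end{equation}
Since $\check R$ is $U$-linear, it preserves the lattice. At $q=1$, both $\check R$ and the flip commute with the divided powers, and they agree on $v\otimes V_\Z$.
\end{proof}

\subsection{Quantum traces}

Let $X$ be a tensor product of modules $V(\lambda_j)$, and put $\Lambda=\sum_j\lambda_j$. The quantum trace of a $U$-linear map $f\colon X\to X$ is the series
\begin{equation}\label{eq:trace}
\Tr^q(f)=\sum_{\gamma\in Q_+}q^{2(\rho,\Lambda-\gamma)}\Tr(f\mid X_{\Lambda-\gamma}).
\end{equation}
We call it \emph{Abel summable} if, after the term $\gamma$ is multiplied by $z^{\hgt\gamma}$, it converges for $0\leq z<1$ and has a limit as $z\to1$. When $\g$ is affine, (A3) and \eqref{eq:principal} show that $\dim_qV(\lambda)=\Tr^q(\id)$ converges absolutely and is not zero.

The positive Markov move leaves no choice in the weight $K_{2\rho}$.

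\begin{lemma}\label{lem:unique}
Let $M\colon V\to V$ be a linear map such that $\Tr_2(R_{V,V}(1\otimes M))$ is a scalar. Then $M$ is a multiple of $K_{2\rho}$.
\end{lemma}

\begin{proof}
By (Q3), we may subtract a multiple of $K_{2\rho}$ and assume that the scalar is zero. Let $u\in V_\mu$, and assume inductively that $M$ kills all vectors of higher weight. By (Q2), the partial trace sends $u$ to $\sum_\nu q^{(\mu,\nu)}(Mu)_\nu$, where $(Mu)_\nu$ is the component of weight $\nu$. Hence $Mu=0$.
\end{proof}

Let $\mathcal B$ be the following linear category. Its objects are the tensor products of modules $V(\lambda)$. Its morphisms are generated, under composition and tensor product, by the braidings, their inverses, and the $U$-linear maps in either direction between $V(\nu)$ and $V(\lambda)\otimes V(\mu)$.

\begin{definition}\label{def:reg}
Let $\g$ be affine. A \emph{regularization} is a family of linear functionals $\tau$ on the endomorphism algebras of $\mathcal B$, with values in a field containing $\C$, such that the following hold.
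\begin{enumerate}
\item[(R1)] $\tau(fg)=\tau(gf)$ for all $f\colon X\to Y$ and $g\colon Y\to X$.
\item[(R2)] $\tau(f)=\Tr^q(f)$ whenever \eqref{eq:trace} converges absolutely. In type $A_1^{(1)}$ only, we require this whenever \eqref{eq:trace} is Abel summable.
\item[(R3)] For each $V=V(\lambda)$ there is a scalar $x_\lambda$, possibly zero, such that
\[
\tau\big((f\otimes\id_V)(\id_X\otimes R_{V,V}^{-1})\big)=x_\lambda\,\tau(f)
\]
for all endomorphisms $f$ of $X\otimes V$. Here $X$ may be the empty product.
\end{enumerate}
\end{definition}

Axiom (R1) contains invariance under conjugation, and it allows a strand colored by a summand of a tensor product to be replaced by two parallel strands. By Schur's lemma, (R3) holds whenever $\tau$ is computed by closing one strand at a time with $U$-linear partial traces. A link invariant colored by $V(\lambda)$ requires $x_\lambda\neq0$.

\section{The trace of a crossing}\label{sec:trace}

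\subsection{The two-strand formula}

Fix $V=V(\lambda)$ and write $m=m_\lambda$. The next lemma is the formula of Rosso and Jones \cite{RJ} for two strands. We include the proof because $V$ is infinite-dimensional.

\begin{lemma}\label{lem:RJ}
Define integers $a_\nu$ by $\sum_\mu m(\mu)e^{2\mu}=\sum_\nu a_\nu\ch_\nu$. For odd $b$, the formal series $T_b=\sum_\xi\Tr(\check R^b\mid(V\otimes V)_\xi)\,e^\xi$ satisfies
\begin{align}
T_b&=\sum_\nu a_\nu\,q^{b\kappa(\nu)}\ch_\nu,\label{eq:RJ1}\\
A_\rho T_b&=\sum_{w\in W}\sum_\mu\eps(w)\,m(\mu)\,q^{\frac b2(|2\mu+w\rho|^2-|2\lambda+\rho|^2)}\,e^{2\mu+w\rho}.\label{eq:RJ2}
\end{align}
\end{lemma}

\begin{proof}
On the finite-dimensional space $\Hom_U(V(\nu),V\otimes V)$, the operator $q^{-\kappa(\nu)}\check R$ is an involution. Its trace is an integer $a'_\nu$, so \eqref{eq:RJ1} holds with $a'_\nu$ in place of $a_\nu$. Take $b=1$ and set $q=1$. By Lemma \ref{lem:flip}, the left side becomes the graded trace of the flip, which is $\sum_\mu m(\mu)e^{2\mu}$. Hence $a'_\nu=a_\nu$.

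By \eqref{eq:WK}, $A_\rho T_b=\sum_\nu a_\nu q^{b\kappa(\nu)}A_{\nu+\rho}$. Every exponent $\xi$ in $A_{\nu+\rho}$ has $|\xi|^2=|\nu+\rho|^2$. So $A_\rho T_b$ is obtained from
\[
\sum_\nu a_\nu A_{\nu+\rho}=A_\rho\sum_\mu m(\mu)e^{2\mu}
\]
by multiplying each $e^\xi$ by $q^{\frac b2(|\xi|^2-|2\lambda+\rho|^2)}$. This is \eqref{eq:RJ2}.
\end{proof}

\subsection{Positive braids}

Let $B_n$ act on $V^{\otimes n}$ through $\check R$, and put
\[
t_\gamma(\beta)=q^{-2(\rho,\gamma)}\Tr\big(\beta\mid(V^{\otimes n})_{n\lambda-\gamma}\big).
\]
The estimate below is closely related to the compatibility of the unitarized $R$-matrix with crystal lattices \cite{KT}.

\begin{proposition}\label{prop:positive}
Let $\g$ be symmetrizable and let $\beta\in B_n$ be a positive braid. Then $t_\gamma(\beta)\in q^{-2(\rho,\gamma)}\Z[q^{-1}]$, so that
\[
J_\beta=\frac{\sum_\gamma t_\gamma(\beta)}{\sum_\gamma m(\lambda-\gamma)\,q^{-2(\rho,\gamma)}}
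\]
converges in $\Z[[q^{-1}]]$. Conjugate positive braids give the same series, and $J_{\beta\sigma_n}=J_\beta$.
\end{proposition}

\begin{proof}
We work over $\Q(q)$ and give $V\otimes V$ the product of the forms in (Q4). Since $\Delta\varrho=(\varrho\otimes\varrho)\Delta$, distinct isotypic components are orthogonal and the adjoint $\check R^*$ is $U$-linear. For weight vectors $a,b$, (Q2) shows that $(v\otimes u,\check R(a\otimes b))$ vanishes unless $b$ is a multiple of $v$. In that case only the leading term of (Q2) contributes. Thus $\check R^*$ also satisfies \eqref{eq:top}, and $\check R^*=\check R$ by Lemma \ref{lem:flip}.

For $0\neq u\in V\otimes V$, let $\deg u$ be the largest $q$-degree of its coordinates in the product of the canonical bases. By (Q4), $(u,u)$ has degree $2\deg u$ and positive leading coefficient. If $u=\sum u_\nu$ is the isotypic decomposition, then
\[
(u,u)=\sum_\nu(u_\nu,u_\nu),\qquad (\check Ru,\check Ru)=\sum_\nu q^{2\kappa(\nu)}(u_\nu,u_\nu).
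\]
Leading terms cannot cancel in these sums, and $\kappa(\nu)\leq0$. Hence $\deg\check Ru\leq\deg u$. Together with Lemma \ref{lem:flip}, this shows that the matrix entries of $\check R$ lie in $\Z[q^{-1}]$. The same is then true of $\beta$, which proves convergence.

Each $t_\gamma$ is invariant under conjugation. The weighted diagonal entries of $\beta\sigma_n$ tend to zero $q^{-1}$-adically, so we may sum them over the last tensor factor first. By (Q3), the result is the corresponding weighted diagonal entry of $\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

From now on $\g$ is affine and $k=(\lambda,\delta)>0$. The first lemma is part (1) of the theorem.

\begin{lemma}\label{lem:small}
If $2k<h$, then $\Tr^q(R_{V,V}^{-1})$ converges absolutely to $0$.
\end{lemma}

\begin{proof}
Up to a non-zero factor, the series in question is $T_{-1}$ evaluated by $e^\xi\mapsto q^{2(\rho,\xi)}$. We have
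\[
-\tfrac12|\xi|^2+2(\rho,\xi)=-\tfrac12|\xi-2\rho|^2+2|\rho|^2 .
\]
So by \eqref{eq:RJ2}, the series $A_\rho T_{-1}$ evaluates to a non-zero multiple of
\[
\Sigma=\sum_{w\in W}\sum_\mu\eps(w)\,m(\mu)\,q^{-\frac12|2\mu+w\rho-2\rho|^2}.
\]

We first check convergence. Put $\eta=2\mu+w\rho-2\rho$ and $s=1-2k/h>0$. Then $(\eta+s\rho,\delta)=0$, so (A1) gives $|\eta+s\rho|^2\geq0$, that is,
\[
-\tfrac12|\eta|^2\leq s(\eta,\rho)+\tfrac12s^2|\rho|^2 .
\]
The sum of the absolute values of the terms of $\Sigma$ is therefore at most a constant times
\[
\Big(\sum_\mu m(\mu)\,|q|^{2s(\mu,\rho)}\Big)\Big(\sum_{w\in W}|q|^{s(w\rho,\rho)}\Big),
\]
which is finite by (A3). By \eqref{eq:WK} and (A4), the expansion of $A_\rho^{-1}$ also converges absolutely under our evaluation. Hence so does $T_{-1}=A_\rho^{-1}\cdot A_\rho T_{-1}$, and it remains to show that $\Sigma=0$.

Substitute $u=w^{-1}$ and $\xi=u\mu-u\rho$. Then $|\eta|^2=|2\xi+\rho|^2$ and $m(\mu)=m(\xi+u\rho)$. Regrouping the absolutely convergent sum gives
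\begin{equation}\label{eq:regroup}
\Sigma=\sum_\xi n(\xi)\,q^{-\frac12|2\xi+\rho|^2},\qquad n(\xi)=\sum_{u\in W}\eps(u)\,m(\xi+u\rho),
\end{equation}
where $\xi$ runs over the elements of $P$ with $(\xi,\delta)=k-h$. Each $n(\xi)$ is an absolutely convergent sum of integers, hence a finite sum. Since $m$ is $W$-invariant, $n(w\xi)=\eps(w)n(\xi)$.

Now $(-\xi,\delta)=h-k>0$, so by (A2) the weight $-\xi$ is conjugate to a dominant weight $\xi'$. As $(\xi'-\rho,\delta)=-k<0$, the weight $\xi'-\rho$ is not dominant. Thus $\langle\xi',\alpha_i^\vee\rangle=0$ for some $i$. It follows that $\xi$ is fixed by a reflection, and so $n(\xi)=0$.
\end{proof}

The numbers $(\omega_i,\delta)$ are positive and add up to $h$. So Lemma \ref{lem:small} applies to some fundamental weight, unless $|I|=2$ and the two numbers are equal. This happens only in type $A_1^{(1)}$, which we treat by hand. When all $d_i=1$, we use the principal characters $D_\mu(z)=\sum_\gamma m_\mu(\mu-\gamma)z^{\hgt\gamma}$, which are given by \eqref{eq:principal} with $z=e^{-s}$.

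\begin{lemma}\label{lem:sl2}
Let $\g$ be of type $A_1^{(1)}$ with $d_0=d_1=1$, and let $\lambda=\omega_0$ and $x=q^{-2}$. For odd $b$,
\begin{equation}\label{eq:sl2}
\sum_\gamma t_\gamma(\sigma_1^b)\,z^{\hgt\gamma}=\frac{(zx^{b+1};z^2x^{2b+2})_\infty}{(zx;z^2x^2)_\infty\,(z^2x^2;z^4x^4)_\infty}.
\end{equation}
In particular, $\Tr^q(R_{V,V}^{-1})$ is Abel summable with sum $0$.
\end{lemma}

\begin{proof}
The dominant weights $\nu=2\omega_0-\gamma$ with $\gamma\in Q_+$ have $\gamma=n\delta$ or $\gamma=\alpha_0+n\delta$. In both cases \eqref{eq:kappa} gives $\kappa(\nu)=-2\hgt\gamma$. Modulo $\R\delta$ these weights are $2\omega_0$ and $2\omega_1$, so they all have the same principal character $D$. By \eqref{eq:principal},
\[
D_{\omega_0}(z)=\frac1{(z;z^2)_\infty},\qquad D(z)=\frac1{(z;z^2)_\infty(z^2;z^4)_\infty}.
\]
Put $E(z)=\sum_\nu a_\nu z^{\hgt(2\omega_0-\nu)}$. The definition of $a_\nu$ gives $E(z)D(z)=D_{\omega_0}(z^2)$, so $E(z)=(z;z^2)_\infty$. By \eqref{eq:RJ1}, the left side of \eqref{eq:sl2} is $E(zx^{b+1})D(zx)$, as claimed. For $b=-1$ this is $(z;z^2)_\infty D(zx)$, which converges for $|z|<1$ and tends to $0$ as $z\to1^-$.
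\end{proof}

We now pass from one color to all of them. Let $\tau$ be a regularization.

\begin{lemma}\label{lem:cable}
If $V(\nu)$ is a summand of $V(\lambda)\otimes V(\mu)$, then
\[
x_\nu=q^{C(\lambda)+C(\mu)-C(\nu)}\,x_\lambda x_\mu .
\]
\end{lemma}

\begin{proof}
Write $V=V(\lambda)$, $V'=V(\mu)$ and $N=V(\nu)$. Choose $U$-linear maps $\iota\colon N\to V\otimes V'$ and $\pi\colon V\otimes V'\to N$ with $\pi\iota=\id$, and put $p=\iota\pi$. Let $s_i$ denote the inverse braiding that exchanges factors $i$ and $i+1$ of whichever tensor product it acts on. The inverse braiding of $V\otimes V'$ with itself is $S=s_2s_1s_3s_2$.

By naturality, $R_{N,N}^{-1}=(\pi\otimes\pi)S(\iota\otimes\iota)$ and $(p\otimes p)S=(p\otimes\id)S(p\otimes\id)$. Hence (R1) gives
\[
\tau(R_{N,N}^{-1})=\tau(p\,s_2s_1s_3s_2),
\]
where from now on $p$ acts on the first two factors. We remove two strands, using (R1), (R3) and the braid relation:
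\begin{align*}
\tau(p\,s_2s_1s_3s_2)&=\tau\big((s_2p\,s_2s_1)\,s_3\big)&&\text{on }V\otimes V\otimes V'\otimes V'\\
&=x_\mu\,\tau(p\,s_2s_1s_2)=x_\mu\,\tau(p\,s_1s_2s_1)&&\text{on }V\otimes V'\otimes V\\
&=x_\mu\,\tau\big((s_1p\,s_1)\,s_2\big)&&\text{on }V'\otimes V\otimes V\\
&=x_\mu x_\lambda\,\tau(p\,s_1^2)&&\text{on }V\otimes V'.
\end{align*}
By (Q3), $p\,s_1^2=q^{C(\lambda)+C(\mu)-C(\nu)}p$. By (R1) and (R2), $\tau(p)=\tau(\id_N)=\dim_qN$, which is not zero. Finally, (R3) gives $\tau(R_{N,N}^{-1})=x_\nu\dim_qN$, and we divide by $\dim_qN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By (R3), it is enough to show that $x_\lambda=0$ for every $\lambda$ of positive level. Let
\[
I'=\{i\in I:\ \langle\lambda,\alpha_i^\vee\rangle>0\text{ for some dominant }\lambda\text{ with }x_\lambda\neq0\}.
\]
We must show that $I'$ is empty.

Suppose that $i\in I'$, with $\lambda$ as in the definition. The highest weight vector of $V(\omega_i)\otimes V(\lambda-\omega_i)$ generates a summand $V(\lambda)$, so $x_{\omega_i}\neq0$ by Lemma \ref{lem:cable}. In $V(\omega_i)\otimes V(\omega_i)$, the space of weight $2\omega_i-\alpha_i$ has dimension two. It is killed by $E_j$ for $j\neq i$, and $E_i$ maps it to a line. So it contains a highest weight vector, and Lemma \ref{lem:cable} gives $x_{2\omega_i-\alpha_i}\neq0$. The weight $2\omega_i-\alpha_i$ is positive on $\alpha_j^\vee$ for every neighbor $j$ of $i$, so these neighbors lie in $I'$.

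Since the Dynkin diagram is connected, we conclude that $I'=I$ and that $x_{\omega_i}\neq0$ for all $i$. However, by Lemmas \ref{lem:small} and \ref{lem:sl2} and axiom (R2), some $V=V(\omega_i)$ satisfies
\[
x_{\omega_i}\dim_qV=\tau(R_{V,V}^{-1})=0.
\]
This is a contradiction.
\end{proof}

It remains to prove part (3). The point $y=2t\rho$ has $\operatorname{Re}(\delta,y)=2h\log|q|$, so the following lemma suffices.

\begin{lemma}\label{lem:boundary}
The series $\mathcal T(y)$ converges for $\operatorname{Re}(\delta,y)>2(2k+h)\log|q|$, and it does not continue meromorphically across any boundary point of this half-space.
\end{lemma}

\begin{proof}
The dominant weights in $2\lambda-Q_+$ have a fixed level, so they fall into finitely many classes modulo $\R\delta$. Let $\nu_1,\dots,\nu_l$ be the highest members of these classes. The other members are of the form $\nu_j-n\delta$ with $n$ a positive integer. Let $B_j(p)\in\Z[[p]]$ have as its $n$th coefficient the multiplicity of $V(\nu_j-n\delta)$ in $V\otimes V$. Put $p=e^{-(\delta,y)}$. Since $C(\nu_j-n\delta)=C(\nu_j)-2n(2k+h)$, (Q3) gives
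\begin{align}
\ch_\lambda(y)^2&=\sum_jB_j(p)\,\ch_{\nu_j}(y),\label{eq:branch}\\
\mathcal T(y)&=\sum_jq^{2C(\lambda)-C(\nu_j)}\,B_j\big(q^{2(2k+h)}p\big)\,\ch_{\nu_j}(y).\label{eq:hopf}
\end{align}
All coefficients in \eqref{eq:branch} are non-negative, so (A3) shows that each $B_j$ converges for $|p|<1$. This proves the convergence of $\mathcal T$.

Suppose that $\mathcal T$ continues meromorphically near a boundary point $y_0$. The functions $\ch_{\nu_j}$ are holomorphic near $y_0$, and we claim that they are linearly independent on the hyperplane $y_0+\delta^\perp$. Indeed, on this hyperplane the numerators $A_{\nu_j+\rho}$ are Fourier series whose frequencies are the classes of the $w(\nu_j+\rho)$ modulo $\R\delta$. These classes are pairwise distinct, because the $\nu_j+\rho$ are strictly dominant and distinct modulo $\R\delta$.

Choose small generic $u_1,\dots,u_l\in\delta^\perp$. Then the matrix $(\ch_{\nu_j}(y_0+u_i))$ is invertible, and $\mathcal T(y_0+u_i+s\rho)$ is meromorphic in $s$ near $0$. The value of $p$ at $y_0+u_i+s\rho$ does not depend on $i$. Applying Cramer's rule to \eqref{eq:hopf}, we find that every $B_j$ continues meromorphically across an arc of the unit circle.

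By the P\'olya--Carlson theorem \cite{Car}, a power series with integer coefficients that converges in the unit disc is either rational or has the unit circle as a natural boundary. So the $B_j$ are rational, and \eqref{eq:branch} gives, for some $N$,
\begin{equation}\label{eq:poly}
\ch_\lambda(s\rho)^2\leq s^{-N}\max_j\ch_{\nu_j}(s\rho)\qquad\text{as }s\to0^+ .
\end{equation}
On the other hand, $\log\prod_{n\geq0}(1-e^{-s(a+nb)})\sim-\pi^2/(6bs)$ for $a,b>0$. By \eqref{eq:principal} and (A4), there is a constant $c>0$, depending only on $\g$, such that every dominant $\mu$ of positive level satisfies
\[
\log\ch_\mu(s\rho)\sim\frac cs\cdot\frac{(\mu,\delta)}{(\mu,\delta)+h}.
\]
Thus \eqref{eq:poly} implies $\frac{2k}{k+h}\leq\frac{2k}{2k+h}$, which is false.
\end{proof}

\section{Examples}\label{sec:ex}

We take all $d_i=1$, $\lambda=\omega_0$ and $x=q^{-2}$, and consider the braids $\sigma_1^b$ with $b$ odd.

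\subsection{The basic module of $\widehat{\mathfrak{sl}}_2$}

For $b\geq1$, setting $z=1$ in \eqref{eq:sl2} and dividing by $D_{\omega_0}(x)$ gives
\[
J_{\sigma_1^b}=\frac{(x^{b+1};x^{2b+2})_\infty}{(x^2;x^4)_\infty}.
\]
This equals $1$ for $b=1$, in agreement with Proposition \ref{prop:positive}. For the trefoil and the cinquefoil we obtain
\[
J_{\sigma_1^3}=(-x^2;x^4)_\infty,\qquad J_{\sigma_1^5}=\frac1{(x^2;x^{12})_\infty(x^{10};x^{12})_\infty}.
\]

\subsection{The basic module of $\widehat{\mathfrak{sl}}_3$}

Here $k=1$ and $h=3$, so Lemma \ref{lem:small} applies, and we can check it independently. Let
\[
G(z)=\frac1{(z;z^5)_\infty(z^4;z^5)_\infty},\qquad H(z)=\frac1{(z^2;z^5)_\infty(z^3;z^5)_\infty}
\]
be the Rogers--Ramanujan functions. The relevant dominant weights are $2\omega_0-n\delta$, with $\kappa=-5n$, and $2\omega_0-\alpha_0-n\delta$, with $\kappa=-5n-2$. By \eqref{eq:principal}, their principal characters are $D_{\omega_0}H$ and $D_{\omega_0}G$, where $D_{\omega_0}(z)=(z^3;z^3)_\infty/(z;z)_\infty$.

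Let $B_0(p)$ and $-B_1(p)$ be the generating series in $n$ of the $a_\nu$ in these two families. The definition of $a_\nu$ gives
\[
B_0(z^3)H(z)-zB_1(z^3)G(z)=\frac{D_{\omega_0}(z^2)}{D_{\omega_0}(z)}=\frac{(z;z^2)_\infty}{(z^3;z^6)_\infty}.
\]
This equation determines $B_0$ and $B_1$ recursively. One of Ramanujan's forty identities \cite{Forty} says that it is solved by $B_0(p)=G(p^2)$ and $B_1(p)=H(p^2)$. Hence \eqref{eq:RJ1} gives, for odd $b\geq-1$,
\begin{equation}\label{eq:sl3}
\frac{\sum_\gamma t_\gamma(\sigma_1^b)}{D_{\omega_0}(x)}=G(x^{5b+6})H(x)-x^{b+1}G(x)H(x^{5b+6}).
\end{equation}
For $b=-1$ the two terms cancel, as \eqref{eq:zero} predicts. For $b=1$, invariance under the positive Markov move becomes
\[
G(x^{11})H(x)-x^2G(x)H(x^{11})=1,
\]
which is another of the forty identities.

\subsection{Comparison with finite type}

The regrouping \eqref{eq:regroup} is also valid when $\g$ is finite-dimensional. There the longest element $w_0$ sends $\rho$ to $-\rho$, so that
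\[
\sum_\xi n(\xi)e^\xi=\ch_\lambda\sum_{u\in W}\eps(u)e^{-u\rho}=\eps(w_0)A_{\lambda+\rho},
\]
and one recovers the usual non-zero value of the negative curl. In affine type, $\rho$ and $-\rho$ have opposite levels, and the same product vanishes. The affine trace thus behaves like the extreme coefficient of the HOMFLY-PT polynomial in the Morton--Franks--Williams inequality \cite{Mor86,FW}, which is preserved by one kind of stabilization and killed by the other.

\section{Remarks on indefinite type}\label{sec:rem}

Lemmas \ref{lem:unique} and \ref{lem:RJ} and Proposition \ref{prop:positive} hold for every symmetrizable Kac--Moody algebra. The proofs of Lemma \ref{lem:cable} and Theorem \ref{thm:main}(2) also apply in that generality, provided that the quantum dimensions are defined and non-zero. To extend the theorem, it would therefore be enough to find one fundamental weight whose negative curl must vanish. Our argument does not supply one in indefinite type. The function $|2\mu-\rho|^2$ then decreases quadratically along imaginary directions, and the estimate in Lemma \ref{lem:small} fails.

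A second question is open even in affine type: do two positive braids with isotopic closures always have the same series $J_\beta$? A sequence of Markov moves between them may pass through braids whose traces diverge, so Proposition \ref{prop:positive} does not decide this. By Theorem \ref{thm:main}, it cannot be settled by extending the trace to a regularization that is invariant under both Markov moves.

\end{document}
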